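\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{\bf Exact likelihood inference for the stable Cox-Ingersoll-Ross process at low and high frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We study the exact maximum likelihood estimator of all the parameters of a stable Cox-Ingersoll-Ross process observed at $n$ equidistant times on a growing period. Either the step is fixed, with or without a Brownian component, or the process is pure-jump and the step goes to zero at an arbitrary speed. In the subcritical and critical cases we prove local asymptotic mixed normality, and we show that every global maximizer of the likelihood is efficient. At a fixed step in the subcritical case, the five parameters are estimated at rate $\sqrt n$, without any Feller condition. In the critical case the rate for the growth parameter changes at $\alpha=\sqrt2$, but the likelihood ratio test of criticality always has a chi-square limit. In the supercritical case with a fixed step, the optimal rates are exponential for the growth parameter, $n^{3/2}$ for the jump activity and $\sqrt n$ for the jump scale, while the two other parameters cannot be estimated consistently.

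\noindent
\textbf{MSC 2020}. 60G52; 60J80; 62F12; 62M05.

\noindent
\textbf{Key words}: Cox-Ingersoll-Ross process; stable process; branching process with immigration; maximum likelihood; LAMN property.

\section{Introduction}

The stable Cox-Ingersoll-Ross process (stable CIR process) solves the equation
\begin{equation}\label{eq:sde}
dX_t=(a-bX_t)\,dt+\sigma\sqrt{X_t}\,dB_t+\delta X_{t-}^{1/\alpha}\,dL^\alpha_t,\qquad X_0=x_0,
\end{equation}
where $B$ is a Brownian motion and $L^\alpha$ a spectrally positive stable process of index $\alpha\in(1,2)$. It is used to model interest rates with clustered jumps (Jiao et al. \cite{JMS}), and it is the basic example of a continuous-state branching process with immigration having infinite variance. It is called subcritical, critical or supercritical according as $b>0$, $b=0$ or $b<0$. Our aim is to estimate all its parameters efficiently from the observations $(X_{i\Delta})_{0\le i\le n}$, when $T=n\Delta$ goes to infinity.

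We first recall what is known. For $\sigma=0$, $b>0$ and a fixed step, Li and Ma \cite{LM} estimate $(a,b)$ by conditional least squares. Their best estimator has the rate $n^{1-1/\alpha}$, which is slower than $\sqrt n$ and degenerates as $\alpha\to1$. Barczy et al. \cite{BBKP} estimate $b$ alone from a continuous record. Bayraktar and Cl\'ement \cite{BC}, whose paper is our starting point, estimate $(a,b,\delta,\alpha)$ for $\sigma=0$ from high-frequency data on a fixed period, and they treat $(\sigma,\delta,\alpha)$ in \cite{BC2}. The method of \cite{BC} replaces the transition density by a stable density. This creates an error of order $\Delta^{1/\alpha}$ per observation, so it is not available at a fixed step. The exact likelihood has been analysed in related models: stable L\'evy and Ornstein-Uhlenbeck processes \cite{BM,KM}, L\'evy driven equations with additive noise \cite{IK}, and the classical CIR diffusion \cite{BKT,Ning}. To our knowledge, the joint estimation of the five parameters of \eqref{eq:sde} has not been studied, and at a fixed step the optimal rates were unknown even for the drift.

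We solve the fixed-step problem in the three regimes by studying the global maximizer of the exact likelihood. For the pure-jump process with $b\ge0$, the same proof covers every sequence $\Delta\to0$ such that $T\to\infty$.

The main difficulty is that the transition density is not explicit. It may be unbounded at zero, or vanish there to infinite order, so the score is hard to control through upper and lower bounds on the density. We use no quantitative lower bound. Instead, we bound two derivatives of the density \emph{with respect to the parameters} by Fourier analysis, and we apply Glaeser's inequality \cite{Gl} for nonnegative functions. This gives a square integrable envelope for the gradient of the square root of the density. After a suitable normalization, the transition laws form a relatively compact family whose boundary consists of stable laws. All the estimates are therefore uniform in the state and in the step.

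Several tools are borrowed. Glaeser-type inequalities and smoothness of densities have been used to bound the Fisher information in the space variable \cite{LV,BCG}, and Fourier bounds give smoothness in space of affine densities \cite{FMS}. Our localization of the estimator follows the bracketing method of Wong and Shen \cite{WS}, and we use a self-normalized martingale inequality as in \cite{BT}. We identify the mixed normal limit through the invariance of the law of the information under local alternatives, as in Le Cam and Yang \cite{LY}.

Section \ref{S:prelim} describes the model and the long time behaviour of the observations. Section \ref{S:lik} states the regularity estimates for the likelihood. The statistical results are in Section \ref{S:main} and all the proofs are in Section \ref{S:proofs}. The letters $c$ and $C$ stand for positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

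\section{Preliminaries}\label{S:prelim}

We take $B$ and $L^\alpha$ independent and normalize $L^\alpha$ as in \cite{BC}, that is, $\E e^{-uL^\alpha_1}=\exp(c_\alpha u^\alpha)$ with $c_\alpha=1/|\cos(\pi\alpha/2)|$. Let $a,\delta,x_0>0$, $\sigma\ge0$ and $b\in\R$. Equation \eqref{eq:sde} has a unique nonnegative strong solution \cite{FL}. It is an affine Markov process \cite{DFS}: for $\re u\ge0$,
\begin{gather}
\E_x e^{-uX_t}=\exp\Big(-xv_t(u)-a\int_0^tv_r(u)\,dr\Big),\label{eq:laplace}\\
\partial_tv_t=-\psi(v_t),\quad v_0(u)=u,\qquad \psi(u)=bu+\tfrac12\sigma^2u^2+c_\alpha\delta^\alpha u^\alpha.\nonumber
\end{gather}
We observe $x_i=X_{i\Delta}$, $0\le i\le n$, in one of the following frameworks.
\begin{itemize}
\item[\bf(F)] The step $\Delta$ is fixed. Either $\sigma>0$ is unknown, or it is known that $\sigma=0$.
\item[\bf(H)] It is known that $\sigma=0$, and $\Delta=\Delta_n\to0$ with $T=n\Delta\to\infty$.
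\end{itemize}
The parameter $\theta=(a,b,\delta,\alpha,\sigma)$ ranges over a compact rectangle $\Theta$ of $(0,\infty)\times\R\times(0,\infty)\times(1,2)\times(0,\infty)$, and the true value $\theta_0$ is an interior point. When $\sigma=0$, the last coordinate is deleted everywhere. We write $d\in\{4,5\}$ for the dimension. We may assume that $T\ge1$, so that $1/n\le\Delta\le C$. Unless stated otherwise, probabilities are computed under $\theta_0$, and $\E_{i-1}$ is the conditional expectation given $x_0,\dots,x_{i-1}$.

Let $\pi_n$ be the empirical measure of $x_0,\dots,x_{n-1}$. For $b_0\ge0$, let $\pi$ be the law with Laplace transform $\exp(-a_0\int_0^uw\,\psi(w)^{-1}dw)$, where $\psi$ is taken at $\theta_0$. This law is not a Dirac mass, and $\pi(\{0\})=0$. We set $\rho=2-2/\alpha_0\in(0,1)$ and
\[
N_n=\begin{cases}
1&\text{if } b_0>0,\text{ or if } b_0=0 \text{ and }\alpha_0<\sqrt2,\\
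\log T&\text{if } b_0=0\text{ and }\alpha_0=\sqrt2,\\
T^{\rho+\alpha_0-2}&\text{if } b_0=0\text{ and }\alpha_0>\sqrt2.
\end{cases}
\]
Note that $\rho<2-\alpha_0$ exactly when $\alpha_0<\sqrt2$. With $L=L^{\alpha_0}$, we define
\[
\cI=\frac{a_0}{c_{\alpha_0}\delta_0^{\alpha_0}\Gamma(\alpha_0-1)}\quad\text{if }\alpha_0=\sqrt2,\qquad
\cI=\int_0^SY_s^{\rho-1}\1_{Y_s>0}\,ds\quad\text{if }\alpha_0>\sqrt2,
\]
where $R_s=-\inf_{r\le s}\delta_0L_r$, $Y=\delta_0L+R$ and $S=\inf\{s:R_s>a_0\}$.

\begin{prop}\label{P:path}
(i) Uniformly in $t\ge0$, $y\ge1$ and $\theta\in\Theta$ with $b\ge0$,
\[
\PP_\theta(X_t>y)\le Cy^{\alpha-2},\qquad \PP_\theta\Big(\sup_{s\le T}X_s>y\Big)\le CT/y,
\]
and $\E_\theta X_t^{-q}\le C_q$ for all $q>0$ if $\sigma=0$. If $b>0$, then $\E_\theta X_t\le x_0+a/b$.

(ii) If $b_0\ge0$, then $\pi_n\to\pi$ weakly in probability.

(iii) If $b_0=0$ and $\alpha_0\ge\sqrt2$, then $\pi_n(x^\rho)/N_n$ converges in law to $\cI\in(0,\infty)$. For $\alpha_0>\sqrt2$, this remains true under any $\theta_n\to\theta_0$ such that $b_n\ge0$, $b_nT^{\alpha_0-1}\to0$ and $(\alpha_n-\alpha_0)\log T\to0$.

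(iv) If $b_0<0$, then $e^{b_0t}X_t$ converges almost surely to a limit in $(0,\infty)$.
\end{prop}

For $\alpha_0>\sqrt2$, the strong Markov property and scaling show that $\cI$, as a function of $a_0$, is a stable subordinator of index $1/(\rho+\alpha_0-1)$.

\section{Likelihood function and regularity estimates}\label{S:lik}

For $x\ge0$ we put $\ell=x+\Delta$ and $\tau=\Delta/\ell$. The mean and the natural scale of $X_\Delta$ given $X_0=x$ are
\[
m_\theta=xe^{-b\Delta}+a\Delta\int_0^1e^{-b\Delta r}dr,\qquad s_\theta=\delta(\ell\Delta)^{1/\alpha}.
\]
In this section all the constants are uniform in $\theta\in\Theta$, in $x\ge0$, and in the steps allowed by (F) or (H).

\begin{prop}\label{P:dens}
Given $X_0=x$, $X_\Delta$ has a density $p_\theta(x,y)$, which is positive and continuous in $(\theta,x,y)$ for $y>0$. Moreover
\begin{equation}\label{eq:upper}
p_\theta(x,y)\le\frac{C}{s_\theta+|y-m_\theta|}+\frac Cy .
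\end{equation}
The variable $Y=(X_\Delta-m_\theta)/s_\theta$ satisfies $\PP_\theta(|Y|>y)\le C/y$, and $\PP_\theta(Y\in I)\le C|I|^c$ for every interval $I$.
\end{prop}

The log-likelihood $L_n(\theta)=\sum_{i=1}^n\log p_\theta(x_{i-1},x_i)$ is thus continuous on $\Theta$. It can be computed from \eqref{eq:laplace} by one-dimensional Fourier inversion. We denote by $\hat\theta_n$ any measurable maximizer of $L_n$ on $\Theta$, and we set $\Lambda_n(\theta)=L_n(\theta)-L_n(\theta_0)$.

To state the key estimate, we fix a \emph{base point} $(\theta_*,x,\Delta)$ with $\theta_*\in\Theta$, and write $m_*,s_*$ for $m_{\theta_*},s_{\theta_*}$. We replace $\theta$ by the coordinates
\begin{equation}\label{eq:chart}
z=\Big(\frac{m_\theta-m_*}{s_*},\ \log\frac{s_\theta}{s_*},\ \alpha-\alpha_*,\ a,\ \sigma\Big),
\end{equation}
and we denote by $z_*$ the coordinates of $\theta_*$. Given $\eta_0,\eta_1>0$, let $\cZ$ be the box where $|z_1|,|z_3|\le\eta_0$, $|z_2|\le\eta_1$, and $(a,\sigma)$ takes the values allowed by $\Theta$. For $\eta_0$ small, each $z\in\cZ$ determines a parameter $\theta$, possibly outside $\Theta$. Let $q(z,\cdot)$ be the density of $(X_\Delta-m_*)/s_*$ under this parameter, and let $q_*=q(z_*,\cdot)$.

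\begin{thm}\label{T:reg}
There exists $\eta_0>0$ such that, for any fixed $\eta_1$, the following holds uniformly in the base point.

(i) For $y\ne-m_*/s_*$, the map $z\mapsto\sqrt{q(z,y)}$ is $\mathcal C^1$ on $\cZ$, and $|\partial_{z_j}\sqrt{q(z,y)}|^2\le G_j(y)$, where
\[
\int(G_1+G_2+G_3)\le C,\qquad\int G_4\le C\tau,\qquad\int G_5\le C\ell^{1-2/\alpha_*}.
\]

(ii) $\int G_j\1_{G_j>Kq_*}\to0$ as $K\to\infty$, and $\|\nabla_z\sqrt{q(z,\cdot)}-\nabla_z\sqrt{q(z_*,\cdot)}\|_{L^2}\to0$ as $z-z_*\to0$.

(iii) For fixed $\theta_*$ and $\Delta$, the map $x\mapsto\nabla_z\sqrt{q(z_*,\cdot)}\in L^2$ is continuous. Next, consider base points such that $\theta_*$ converges, $b_*\Delta\to\beta$, $s_*/\ell\to0$ and $\tau\to0$. Let $q_\infty(z,\cdot)$ be the density of
\[
z_1+e^{z_2}\Big(e^{-\beta}\int_0^1e^{-(\alpha-1)\beta r}dr\Big)^{1/\alpha}L_1^\alpha,\qquad\alpha=\lim\alpha_*+z_3 .
\]
Then $\sqrt q\to\sqrt{q_\infty}$ in $L^2$ uniformly on $\cZ$. At $z_*$, we also have $\nabla_z\sqrt q\to\nabla_z\sqrt{q_\infty}$ in $L^2$ and $q\to q_\infty$ locally uniformly in $y$.
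\end{thm}

The conditions $s_*/\ell\to0$ and $\tau\to0$ hold when $x\to\infty$, and also when $\Delta\to0$ with $x$ bounded away from zero.

\section{Main results}\label{S:main}

Let $\varphi_\alpha$ be the density of $L^\alpha_1$. Its location, scale and index scores at $\alpha_0$ are the random variables
\[
f_1=-\frac{\varphi_{\alpha_0}'}{\varphi_{\alpha_0}}(L_1),\qquad f_2=L_1f_1-1,\qquad f_3=\frac{\partial_\alpha\varphi_{\alpha_0}}{\varphi_{\alpha_0}}(L_1).
\]

\subsection{Subcritical and critical cases}

We use the normalized parameter and the rate matrix
\[
\vartheta=\big(\Delta^{\rho/2}a,\ \Delta^{\rho/2}b,\ \lambda,\ \alpha,\ \sigma\big),\quad\lambda=\log(\delta\Delta^{1/\alpha}),\qquad u_n=n^{-1/2}\,\mathrm{diag}(1,N_n^{-1/2},1,1,1).
\]
The change from $\delta$ to $\lambda$ plays the role of the non-diagonal rate matrix of \cite{BM,BC}. For $h\in\R^d$, let $\theta_n(h)$ be the parameter such that $\vartheta=\vartheta_0+u_nh$. Let $I_\Delta(x)$ be the Fisher information of $p_\theta(x,\cdot)$ with respect to $\vartheta$ at $\theta_0$. Let $I_0(x)$ be the covariance matrix of
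\[
\Big(\delta_0^{-1}x^{-1/\alpha_0}f_1,\ -\delta_0^{-1}x^{1-1/\alpha_0}f_1,\ f_2,\ f_3-\alpha_0^{-2}(\log x)f_2\Big).
\]
We write $I=I_\Delta$ under (F) and $I=I_0$ under (H). If $N_n=1$, we set $J=\int I\,d\pi$. Otherwise $J$ is given by the same formula outside its second row and column, and
\[
J_{22}=\delta_0^{-2}\,\E(f_1^2)\,\cI,\qquad J_{2j}=J_{j2}=0\quad(j\ne2).
\]
Finally, we put $\zeta_i=u_n\nabla_\vartheta\log p_{\theta_0}(x_{i-1},x_i)$, $S_n=\sum_i\zeta_i$ and $J_n=\sum_i\E_{i-1}\zeta_i\zeta_i^\top$.

\begin{thm}\label{T:rec}
Assume that $b_0\ge0$ and that (F) or (H) holds. Then $J$ is almost surely finite and positive definite.

(i) The model has the LAMN property: uniformly for $h$ in compact sets,
\begin{equation}\label{eq:lamn}
\Lambda_n(\theta_n(h))=h^\top S_n-\tfrac12h^\top J_nh+o_P(1),
\end{equation}
and $(S_n,J_n)$ converges in law to $(J^{1/2}\mathcal N,J)$, where $\mathcal N$ is a standard Gaussian vector independent of $J$.

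(ii) Every maximum likelihood estimator satisfies
\begin{equation}\label{eq:mle}
u_n^{-1}(\hat\vartheta_n-\vartheta_0)=J_n^{-1}S_n+o_P(1)\xrightarrow{\ \mathcal L\ }J^{-1/2}\mathcal N .
\end{equation}
\end{thm}

By the convolution theorem for LAMN families \cite{Je}, the expansion \eqref{eq:mle} means that $\hat\theta_n$ is asymptotically efficient.

\begin{coro}\label{C:wilks}
Under the same assumptions, $2\Lambda_n(\hat\theta_n)$ converges in law to $\chi^2_d$, and $2\big(\max_\Theta L_n-\max_{\Theta\cap\{b=b_0\}}L_n\big)$ converges in law to $\chi^2_1$.
\end{coro}

\begin{rem}
At a fixed step, every parameter is estimated at rate $\sqrt n$, with one exception. If $b_0=0$, the rate for $b$ is
\[
\sqrt n\quad(\alpha_0<\sqrt2),\qquad\sqrt{n\log n}\quad(\alpha_0=\sqrt2),\qquad n^{(\alpha_0+2)(\alpha_0-1)/(2\alpha_0)}\quad(\alpha_0>\sqrt2).
\]
In particular the rate $n^{1-1/\alpha}$ of \cite{LM} is never optimal. Corollary \ref{C:wilks} gives a test of $b=0$ whose critical values do not depend on any parameter. This contrasts with the critical CIR diffusion, whose likelihood is only locally asymptotically quadratic \cite{BKT}.
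\end{rem}

\begin{rem}
Under (H) there is no condition linking $n$ and $\Delta$. The rates are $\sqrt n\Delta^{1-1/\alpha_0}$ for $a$, $\sqrt{nN_n}\Delta^{1-1/\alpha_0}$ for $b$, $\sqrt n/|\log\Delta|$ for $\delta$ and $\sqrt n$ for $\alpha$. If $N_n=1$, then $J$ is the information matrix of \cite{BC} with the occupation measure replaced by $\pi$.
\end{rem}

\subsection{Supercritical case}

For $b_0<0$ we set $\kappa=|b_0|\Delta$, $\nu=\kappa(1-1/\alpha_0)$ and
\[
\Sigma=\frac1{\E(f_2^2)}\begin{pmatrix}4&6\alpha_0^2/\kappa\\6\alpha_0^2/\kappa&12\alpha_0^4/\kappa^2\end{pmatrix}.
\]

\begin{thm}\label{T:super}
Assume that $b_0<0$ and that (F) holds.

(i) The sequence $e^{\nu n}(\hat b_n-b_0)$ is tight, and
\[
\big(\sqrt n\log(\hat\delta_n/\delta_0),\ n^{3/2}(\hat\alpha_n-\alpha_0)\big)\xrightarrow{\ \mathcal L\ }\mathcal N(0,\Sigma).
\]
The submodel in which only $(\delta,\alpha)$ is unknown has the LAN property with these rates and information $\Sigma^{-1}$, and $(\hat\delta_n,\hat\alpha_n)$ is efficient.

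(ii) Let $\theta_n=(a,b_0+\bar be^{-\nu n},\delta_0,\alpha_0,\sigma)$, for any $\bar b\in\R$ and any $(a,\sigma)$ allowed by $\Theta$. The law of the observations under $\theta_0$ is contiguous with respect to their law under $\theta_n$. Hence the rate $e^{\nu n}$ cannot be improved, and neither $a$ nor $\sigma$ has a consistent estimator.
\end{thm}

\begin{rem}
The rate $n^{3/2}$ appears because $1/\alpha$ is the slope of the logarithm of the noise level against $\log x_{i-1}$, which grows linearly in $i$. We do not give the limit law of $\hat b_n$ for $b_0<0$. Vanishing steps with $\sigma>0$ or with $b_0<0$ are not covered by our results.
\end{rem}

\section{Proofs}\label{S:proofs}

\subsection{Proof of Proposition \ref{P:dens} and Theorem \ref{T:reg}}

Let $\cZ'$ be the box obtained by enlarging $\cZ$ by $\eta_0$ in every direction. The estimates below are uniform in $z\in\cZ'$ and in the base point.

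\medskip\noindent
\underline{Step 1. Rescaling.} We put $\beta=b\Delta$, $\eps=s_\theta/\ell$, $g=\sigma^2\ell\Delta/(2s_\theta^2)$ and
\[
\mu(r)=(1-\tau)e^{-\beta r}+a\tau\int_0^re^{-\beta r'}dr',
\]
so that $\mu(1)=m_\theta/\ell$. A star denotes the value at $\theta_*$. We have
\[
\eps_*=\delta_*\ell^{1/\alpha_*-1}\Delta^{1/\alpha_*}\le C\Delta^{2/\alpha_*-1},\qquad\eps_*^{\alpha_*/(\alpha_*-1)}\le C\tau,\qquad\eps=\eps_*e^{z_2},\qquad\eps^2g=\sigma^2\tau/2.
\]
If $\sigma>0$, the step is fixed and $g\asymp\ell^{1-2/\alpha_*}$. Therefore
\begin{equation}\label{eq:range}
\eps\le C,\quad g\le C,\quad\eps^2g\le C\tau,\quad\tau\ge c\eps^C,\qquad\text{and }g\ge c\eps^C\text{ if }\sigma>0.
\end{equation}
The number $\beta$ is determined by the equation $\mu(1)=\mu_*(1)+\eps_*z_1$. For $\eta_0$ small, the right-hand side stays in a compact subset of $(0,\infty)$. The left-hand side decreases from $\infty$ to $0$ as a function of $\beta$, with a negative derivative. So $\beta$ is bounded, and it is a smooth function of $(\eps_*z_1,a\tau)$ with bounded derivatives.

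The function $V_r=s_\theta v_{\Delta r}(u/s_\theta)$, $r\in[0,1]$, solves
\begin{equation}\label{eq:V}
V'=-\beta V-\eps(c_\alpha V^\alpha+gV^2),\qquad V_0=u .
\end{equation}
By \eqref{eq:laplace}, $\E e^{-uX_\Delta/s_\theta}=e^{-A}$, where
\[
A=\eps^{-1}\Big((1-\tau)V_1+a\tau\int_0^1V_r\,dr\Big).
\]
Integrating the derivative of $r\mapsto\mu(1-r)V_r$, and using $\mu'=a\tau-\beta\mu$, we get
\[
\Psi:=\frac{um_\theta}{s_\theta}-A=\int_0^1\mu(1-r)\,(c_\alpha V_r^\alpha+gV_r^2)\,dr .
\]
From now on $u=-i\xi e^{z_2}$ with $\xi>0$; negative frequencies follow by conjugation. The characteristic function of the law $q(z,\cdot)$ has the two expressions
\begin{equation}\label{eq:phi}
\phi(z,\xi)=e^{i\xi z_1+\Psi}=e^{-i\xi m_*/s_*}\,e^{-A}.
\end{equation}

\medskip\noindent
\underline{Step 2. Decay of $\phi$.} The function $U_r=e^{-\beta r}/V_r$ solves
\[
U'=\eps\big(c_\alpha e^{(1-\alpha)\beta r}U^{2-\alpha}+ge^{-\beta r}\big),\qquad U_0=ie^{-z_2}/\xi .
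\]
As long as $\arg U\in[0,\pi/2]$, we have $\arg U'\in[0,(2-\alpha)\pi/2]$. So $U$ stays in the first quadrant, its real and imaginary parts increase, and $\re U'\asymp|U'|$. Setting $\cE_r=\eps\int_0^r(|V_{r'}|^{\alpha-2}+g)\,dr'$, we obtain $\re U_r\asymp\cE_r$ and $|U_r|\asymp\xi^{-1}+\cE_r$. This gives
\begin{equation}\label{eq:size}
|V_r|\asymp\frac1{\xi^{-1}+\cE_r},\qquad\re V_r\asymp\frac{\cE_r}{(\xi^{-1}+\cE_r)^2},\qquad\cE_r'\asymp\eps\big((\xi^{-1}+\cE_r)^{2-\alpha}+g\big).
\end{equation}
The last relation implies $\cE_r\ge c\eps r\xi^{\alpha-2}$ and $\cE_1\ge c\eps^{1/(\alpha-1)}$. For $\xi\ge1$ it also gives $\cE_1\le C\eps(1+\cE_1^{2-\alpha})$, hence $\cE_1\le C\eps$. Thus $\re V_r\ge cr\min(\eps\xi^\alpha,\eps^{-1})$, and
\begin{equation}\label{eq:decay1}
\re A\ge c\min(\xi^\alpha,\eps^{-2})\qquad(\xi\ge1).
\end{equation}
By \eqref{eq:range}, the number $\bar\cE=\min(\cE_1,(\tau/\eps^2)^{1/(2-\alpha)})$ is at least $c\eps^C$. We fix $M$ so large that $\xi_*=2+M\eps_*^{-M}$ satisfies $\xi_*\ge\eps_*^{-2}$, and that $\xi\bar\cE\ge\sqrt\xi$ for $\xi\ge\xi_*$. We claim that
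\begin{equation}\label{eq:decay2}
\re A\asymp\bar A:=\eps^{-1}\Big((1-\tau)|V_1|+\tau\int_0^1|V_r|\,dr\Big)\ge c\log\xi\qquad(\xi\ge\xi_*).
\end{equation}
Indeed, there is $r_0\le1$ with $\cE_{r_0}=1/\xi$. On $[r_0,1]$ we have $\re V_r\asymp|V_r|$. On $[0,r_0]$, $\cE'$ is constant up to bounded factors, so $|V_r|\asymp\xi$ and $\re V_r\asymp\xi r/r_0$. This proves $\re A\asymp\bar A$. Next, as long as $\cE_r\le\bar\cE$, \eqref{eq:range} and \eqref{eq:size} give $\cE'_r\le C\tau/\eps$. Therefore
\[
\bar A\ge c\int_0^{\bar\cE}\frac{dw}{\xi^{-1}+w}\ge c\log\xi .
\]

\medskip\noindent
\underline{Step 3. Derivatives of $\phi$.} Let $D$ denote any product of at most two operators $\partial_{z_j}$ and at most two operators $\xi\partial_\xi$, and let $l=1+|\log\xi|$. The function $Z=\log V$ solves
\[
Z'=-\beta-F(Z),\qquad F(Z)=\eps\big(c_\alpha e^{(\alpha-1)Z}+ge^Z\big),\qquad Z_0=\log\xi+z_2-i\pi/2 .
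\]
We have $|F|\le C|V|\cE'$. Moreover $\int_0^1|V|\cE'\,dr\le Cl$: this follows from $|V|\le C\xi$ if $\xi\le1$, and from \eqref{eq:size} and $\cE_1\le C$ otherwise. Hence $|Z|\le Cl$, and the partial derivatives of $F$ in $(Z,z)$ of order at most four are bounded by $Cl^C|V|\cE'$.

The function $DZ$ solves a linear equation $(DZ)'=-\partial_ZF\cdot DZ+Q$. Here $Q$ is the sum of $-D\beta$ and of products of one derivative of $F$ with lower order derivatives of $Z$. Since $|\operatorname{Im}Z|\le\pi/2$, we have $\re\partial_ZF\ge0$, so the propagator of this equation has modulus at most one. By induction on the order, $|DZ|\le Cl^C$. It follows that
\[
|D\Psi|\le Cl^C(\xi^\alpha+\xi^2),\qquad|DA|\le Cl^C\bar A .
\]
Let $\varpi$ be a smooth even function supported in $[-1,1]$ and equal to one near zero. We use the first expression in \eqref{eq:phi} for $\xi\le4\xi_*$, and the second one for $\xi\ge\xi_*$. This gives
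\begin{equation}\label{eq:symbol}
\begin{aligned}
|D(\phi-\varpi)|&\le C\min(\xi,\xi^{-2})&&(\xi\le4\xi_*),\\
|D(e^{i\xi m_*/s_*}\phi)|&\le Ce^{-\re A/2}\le C\xi^{-c}e^{-c/\eps^2}&&(\xi\ge\xi_*).
\end{aligned}
\end{equation}
In the first line we used that $\re A\ge c\xi^c$ for $1\le\xi\le4\xi_*$, by \eqref{eq:decay1}. In the second line we used \eqref{eq:decay1} and \eqref{eq:decay2}, which show in particular that $l$ and $\bar A$ are bounded by $C\re A$.

If $D$ contains $\partial_{z_4}$ (respectively $\partial_{z_5}$), then \eqref{eq:symbol} holds with an additional factor $\tau$ (respectively $g$). For the second line this follows from \eqref{eq:range} and the factor $e^{-c/\eps^2}$. For the first line, we note that $\Psi$ depends on $a$ only through $a\tau$, and on $\sigma$ only through $g$. Taking $a\tau$ and $g$ as variables in the induction costs at most a power of $1+\xi$, because $|\partial_gF|=\eps|V|\le C\xi$.

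\medskip\noindent
\underline{Step 4. Fourier inversion.} We cut $\phi-\varpi$ by a smooth dyadic partition of unity into pieces supported in $2^{k-1}\le|\xi|\le2^{k+1}$, $k\in\mathbb Z$. Let $q_k(z,y)$ be their inverse Fourier transforms. Two integrations by parts and \eqref{eq:symbol} give, for multi-indices $|\gamma|\le2$,
\begin{equation}\label{eq:piece}
|\partial_z^\gamma q_k(z,y)|\le C\omega_k\,\frac{2^k}{(1+2^k|y-y_k|)^2},
\end{equation}
where
\[
(\omega_k,y_k)=\begin{cases}\big(\min(2^k,2^{-2k}),\,0\big)&\text{if }2^k\le2\xi_*,\\ \big(2^{-ck}e^{-c/\eps_*^2},\,-m_*/s_*\big)&\text{otherwise.}\end{cases}
\]
Hence $\sum_kq_k$ converges, uniformly in the base point, for the norm
\[
\|f\|=\int\max_{|\gamma|\le2}\sup_{z\in\cZ'}|\partial_z^\gamma f(z,y)|\,dy .
\]
It also converges locally uniformly, with its $z$-derivatives, for $y\ne-m_*/s_*$. Adding the inverse Fourier transform of $\varpi$, we obtain the density $q$. It is $\mathcal C^2$ in $z$, jointly continuous for $y\ne-m_*/s_*$, and $\|q\|\le C$.

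Summing \eqref{eq:piece} over $k$ gives \eqref{eq:upper}. The two bounds on $Y$ in Proposition \ref{P:dens} follow from $|1-\phi|\le C|\xi|$ and $|\phi|\le C|\xi|^{-c}$, by the truncation inequality and Esseen's concentration inequality.

It remains to check positivity. By \eqref{eq:laplace}, the law of $X_\Delta$ is infinitely divisible on $[0,\infty)$. It has no drift, since its Laplace exponent is $o(u)$ at infinity. Its L\'evy measure is infinite, since it has no atom. So its support is $[0,\infty)$ \cite[Theorem 24.10]{Sato}, and its density is positive on a dense open subset of $(0,\infty)$. This applies to the density $\tilde p$ associated with $(x/2,a/2)$, so $\tilde p*\tilde p>0$ everywhere on $(0,\infty)$. This convolution is lower semicontinuous and equals $p_\theta(x,\cdot)$ almost everywhere. By continuity, $p_\theta(x,\cdot)\ge\tilde p*\tilde p>0$. Proposition \ref{P:dens} is proved.

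\medskip\noindent
\underline{Step 5. Compactness.} Any sequence of base points has a subsequence along which $(\theta_*,\beta_*,\eps_*,g_*,\tau)$ converges. By \eqref{eq:V} and the first expression in \eqref{eq:phi}, $\phi$ and its derivatives depend continuously on these quantities for $\xi\ne0$, including at $\eps_*=0$. So each $q_k$ converges for $\|\cdot\|$, and by \eqref{eq:piece} so does $q$. There are two cases for the limit $q_\infty$.
\begin{itemize}
\item If $\lim\eps_*>0$, then $x$ is bounded and $\Delta$ is bounded below. The limit is the family $q$ associated with a limiting base point.
\item If $\eps_*\to0$, then $g_*\to0$. In the limit $V_r=e^{-\beta r}u$ and $\Psi=c_\alpha u^\alpha\int_0^1\mu(1-r)e^{-\alpha\beta r}dr$. So $q_\infty$ is a family of stable densities, which is the one described in (iii) if $\tau\to0$. By \eqref{eq:piece}, the convergence is also locally uniform in $y$.
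\end{itemize}
In both cases, for almost every $y$, either $q_\infty(z,y)>0$ for all $z$, or $q_\infty(z,y)=0$ for all $z$.

\medskip\noindent
\underline{Step 6. Glaeser's inequality.} Fix $y$ and $j$, and let $M_i(y)=\sup_{\cZ'}|\partial_{z_j}^iq(\cdot,y)|$ for $i=1,2$. For $z\in\cZ$ and $0\le w\le\eta_0$, Taylor's formula and $q\ge0$ give
\[
0\le q-w|\partial_{z_j}q|+w^2M_2/2 .
\]
Choosing $w=|\partial_{z_j}q|/(M_2+M_1/\eta_0)$, we obtain
\[
|\partial_{z_j}\sqrt q|^2\le G_j:=\tfrac12(M_2+M_1/\eta_0).
\]
Together with \eqref{eq:piece} and the additional factors found in Step 3, this proves (i).

For (ii) and (iii), it suffices to argue along the subsequences of Step 5, with points $z$ such that $z-z_*\to0$. After a further extraction, $q$, $\nabla_zq$ and $G_j$ converge almost everywhere, and $G_j$ converges in $L^1$. Where $q_\infty>0$, the ratio $G_j/q_*$ has a finite limit, and $\nabla_z\sqrt q$ has the same limit at $z$ and at $z_*$. Where $q_\infty=0$, we have $G_j\to0$. Dominated convergence, with dominating functions $G_j$ converging in $L^1$, gives all the remaining assertions. \qed

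\subsection{Proof of Proposition \ref{P:path}}

(i) If $b\ge0$, then $\int_0^tv_r(u)\,dr=\int_{v_t(u)}^uw\,\psi(w)^{-1}dw$ and $\psi(w)\ge cw^\alpha$. Hence, for $u>0$,
\begin{equation}\label{eq:lap}
1-\E e^{-uX_t}\le Cu^{2-\alpha},\qquad v_t(u)\le C\min(u,t^{-1/(\alpha-1)}).
\end{equation}
Taking $u=1/y$ gives the tail bound. The second bound is Doob's inequality for the submartingale $X_t+b\int_0^tX_s\,ds$, whose mean is $x_0+at$. The bound on $\E X_t$ is clear.

For the negative moments we split the time range as in \cite[Proposition 2.1]{BC}. If $\sigma=0$, solving the Bernoulli equation for $v$ gives $v_t(u)\asymp\min(u,t^{-1/(\alpha-1)})$ for $t\le1\le u$. If $t\le u^{(1-\alpha)/2}$, then $v_t(u)\ge c\sqrt u$. Otherwise $\int_0^tv_r(u)\,dr\ge cu^{2-\alpha}$. So $\E e^{-uX_t}\le\exp(-cu^c)$ for $u\ge1$, and we integrate against $u^{q-1}du$.

\medskip
In the rest of the proof, $\alpha=\alpha_0$.

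(ii) By \eqref{eq:laplace}, $\E e^{-uX_t}\to\pi(e^{-ux})$. By the Markov property and \eqref{eq:lap},
\begin{equation}\label{eq:cov}
|\mathrm{Cov}(e^{-uX_s},e^{-uX_{s+t}})|\le1-\E e^{-v_t(u)X_s}\le Cv_t(u)^{2-\alpha}.
\end{equation}
Since $T\to\infty$, we get $\pi_n(e^{-ux})\to\pi(e^{-ux})$ in $L^2$ for each $u>0$, which proves (ii).

\medskip
(iii) First let $\alpha=\sqrt2$, so that $\rho=2-\alpha$. With $M(u)=\pi_n(1-e^{-ux})$, we have
\[
\pi_n(x^\rho)=\frac{\rho}{\Gamma(1-\rho)}\int_0^\infty M(u)\,u^{-1-\rho}du .
\]
The range $u>1$ contributes $O(1)$. The range $u<1/T$ contributes at most $CT^{\rho-1}\pi_n(x)$. This is $O_P(1)$, because (i) gives $\sup_{s\le T}X_s=O_P(T)$ and $\E X_t\1_{X_t\le KT}\le C(KT)^{\alpha-1}$.

Let $1/T\le u\le1$. Since $\alpha<3/2$, \eqref{eq:lap} gives $n^{-1}\sum_{i\ge0}v_{i\Delta}(u)^{2-\alpha}\le Cu^{3-2\alpha}/T$. From \eqref{eq:cov} and \eqref{eq:laplace} we deduce
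\[
\mathrm{Var}\,M(u)\le\frac{Cu^{3-2\alpha}}T,\qquad\E M(u)=\frac{a_0u^\rho}{\rho\,c_\alpha\delta_0^\alpha}+O\Big(u^{2\rho}+\frac{u^{3-2\alpha}}T\Big).
\]
The standard deviation of $M(u)$ and the last error term have bounded integrals against $u^{-1-\rho}du$ on $[1/T,1]$. Hence $\pi_n(x^\rho)=\cI\log T+O_P(1)$.

Now let $\alpha>\sqrt2$, and work under $\theta_n$. By \cite[Theorem 2]{CPU}, $X$ can be constructed as the unique solution of
\[
X_t=x_0+a_nt+Z\Big(\int_0^tX_s\,ds\Big),
\]
where $Z$ is the spectrally positive L\'evy process with $\E e^{-uZ(1)}=e^{\psi(u)}$. The process $Z^n_s=Z(T^\alpha s)/T$ has exponent $T^\alpha\psi(u/T)\to c_\alpha\delta_0^\alpha u^\alpha$. So we may assume that $Z^n\to\delta_0L$ almost surely in the Skorokhod topology.

The clock $\mathcal A_t=T^{-\alpha}\int_0^{Tt}X_s\,ds$ is strictly increasing, by Proposition \ref{P:dens}. It is unbounded, for otherwise the equation would give $X_t\to\infty$. Let $t^n$ be its inverse and $Y^n_s=X_{Tt^n_s}/T$. Then
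\[
Y^n=x_0/T+a_nt^n+Z^n\ge0,\qquad dt^n_s=T^{\alpha-2}\,ds/Y^n_s .
\]
With $R^n_s=-\inf_{r\le s}Z^n_r$, we have for every $\eta>0$
\[
R^n_s-x_0/T\le a_nt^n_s\le R^n_s+\eta+a_nT^{\alpha-2}s/\eta .
\]
The first inequality follows from $Y^n\ge0$. The second one holds because $Y^n_r>\eta$ at every time $r\le s$ such that $a_nt^n_r>R^n_s+\eta$. Thus $a_nt^n\to R$ locally uniformly and $Y^n\to Y$. Also $\mathcal A_1\to S$, since $R$ is almost surely not constant at level $a_0$.

Let $f_\eta(y)=y^\rho\min(1,(y/\eta-1)^+)$. A change of variable gives
\[
\frac{T^\rho}{N_n}\,\pi_n\big(f_\eta(x/T)\big)=\int_0^{\mathcal A_1}\frac{f_\eta(Y^n_{s'})}{Y^n_s}\,ds,\qquad s'=\mathcal A_{\lfloor nt^n_s\rfloor/n},
\]
where $0\le s-s'=O(T^{2-\alpha}/n)\to0$. Since $Y$ has no negative jumps, $Y^n_s\ge Y^n_{s'}-o(1)$ uniformly, and the integrand is bounded. So the integral converges to $\int_0^Sf_\eta(Y_s)Y_s^{-1}ds$. By (i), the remaining part of $\pi_n(x^\rho)/N_n$ has expectation at most $C(\eta T)^{\rho+\alpha_n-2}/N_n$, whose upper limit is at most $C\eta^{\rho+\alpha-2}$. Letting $\eta\to0$ shows that $\cI$ is finite and proves the convergence.

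\medskip
(iv) The process $e^{b_0t}X_t$ is a nonnegative submartingale with bounded mean, so it has a finite limit $\mathcal W$. For $r\le t$ and $u\le1$, the function $w_r=v_r(ue^{b_0t})$ satisfies $w_r\le ue^{b_0(t-r)}$ and $(\log w_r)'\ge-b_0-Cw_r^{\alpha-1}$. So $w_t\ge u/2$ for a small fixed $u$, and $\E_xe^{-u\mathcal W}\le e^{-ux/2}$. By the Markov property, $\PP(\mathcal W=0)\le\E e^{-uX_t/2}$. This goes to zero by \eqref{eq:laplace}, because $\psi<0$ near zero implies $\inf_rv_r(u/2)>0$. \qed

\subsection{Two martingale lemmas}

We write $H(x,\theta)=\|\sqrt{p_\theta(x,\cdot)}-\sqrt{p_{\theta_0}(x,\cdot)}\|_{L^2}$ and $H_n^2(\theta)=\sum_iH^2(x_{i-1},\theta)$.

\begin{lem}\label{L:global}
Let $M\ge n$ and $\eta\in(0,1)$. Outside an event of probability $1/n$, if $\max_{i<n}x_i\le M$, then for all $\theta\in\Theta$
\[
\Lambda_n(\theta)\le2\sum_{i=1}^n\log\big(1-\tfrac12H^2(x_{i-1},\theta)+\eta\big)+C\log(M/\eta).
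\]
\end{lem}

\begin{proof}
For $x\le M$, the derivatives of \eqref{eq:chart} with respect to $\theta\in\Theta$ are bounded by $CM$, since $\Delta\ge1/n$. We cover $\Theta$ by $N\le(CM/\eta)^d$ boxes $Q\subset\Theta$ of side at most $c\eta/M$, and we choose $\theta_Q\in Q$. By Theorem \ref{T:reg}(i) with base point $\theta_Q$, the function $\sup_Q|\sqrt{p_\theta}-\sqrt{p_{\theta_Q}}|(x,\cdot)$ has $L^2$ norm at most $\eta/2$. Hence
\[
\prod_{i=1}^n\frac{\1_{x_{i-1}\le M}\,\sup_{\theta\in Q}\sqrt{p_\theta/p_{\theta_0}}(x_{i-1},x_i)}{1-\frac12H^2(x_{i-1},\theta_Q)+\eta/2}
\]
has expectation at most one. Outside an event of probability $1/n$, all these products are at most $nN$. Finally, the affinity $1-H^2/2$ differs by at most $\eta/2$ between $\theta_Q$ and any $\theta\in Q$.
\end{proof}

In the next lemma, $h\mapsto\theta_n(h)$ is any parametrization with $\theta_n(0)=\theta_0$. It is defined on boxes $\cH_n\ni0$ which eventually contain every compact set. Given Borel sets $\cX_{i,n}$, we put
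\[
W_i(h)=\1_{x_{i-1}\in\cX_{i,n}}\Big(\sqrt{p_{\theta_n(h)}/p_{\theta_0}}(x_{i-1},x_i)-1\Big),\qquad H_n^2(h)=\sum_i\E_{i-1}W_i(h)^2 .
\]
We also put $\zeta_i=2\nabla W_i(0)$, $S_n=\sum\zeta_i$ and $J_n=\sum\E_{i-1}\zeta_i\zeta_i^\top$. These agree with the previous notation on the event where all the indicators equal one.

\begin{lem}\label{L:local}
Assume that $W_i$ is $\mathcal C^1$ with $|\nabla W_i|\le\Gamma_i$ on $\cH_n$, where $\Gamma_i$ is a function of $(x_{i-1},x_i)$. Assume that for all $\eta>0$ and all $h$,
\begin{gather}
\sum_i\E_{i-1}\Gamma_i^2=O_P(1),\qquad\sum_i\E_{i-1}\Gamma_i^2\1_{\Gamma_i>\eta}=o_P(1),\label{eq:C1}\\
\sum_i\E_{i-1}\big(W_i(h)-\tfrac12h^\top\zeta_i\big)^2=o_P(1).\label{eq:C2}
\end{gather}
Then the $\zeta_i$ are martingale differences and, uniformly on $\cH_n$,
\begin{equation}\label{eq:peel}
2\sum_iW_i(h)\le O_P(1)(1+|h|^{3/2})-H_n^2(h).
\end{equation}
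Moreover, uniformly on compact sets, $2\sum_i\log(1+W_i(h))=h^\top S_n-\frac12h^\top J_nh+o_P(1)$.
\end{lem}

\begin{proof}
We have $\E_{i-1}W_i=-\frac12\E_{i-1}W_i^2$. Differentiating at $0$ gives $\E_{i-1}\zeta_i=0$. Also $2\sum W_i=2M_n-H_n^2$, where $M_n=\sum(W_i-\E_{i-1}W_i)$.

By Lenglart's inequality, the event $\Omega'=\{\sum(\Gamma_i^2+\E_{i-1}\Gamma_i^2)\le K\}$ has probability close to one for $K$ large. For martingale differences $d_i$, the inequality $e^{w-w^2/2}\le1+w+w^2/2$ implies
\[
\E\exp\sum_i\big(d_i-\tfrac12d_i^2-\tfrac12\E_{i-1}d_i^2\big)\le1 .
\]
Applying this to the increments of $y(M_n(h)-M_n(h'))$, $y\in\R$, we get
\[
\E\big(e^{y(M_n(h)-M_n(h'))}\1_{\Omega'}\big)\le e^{2Ky^2|h-h'|^2}.
\]
So $M_n\1_{\Omega'}$ has sub-Gaussian increments. Dudley's bound \cite[Corollary 2.2.8]{VW} gives, for $\eta\le r$,
\begin{equation}\label{eq:dudley}
\E\sup_{|h|,|h'|\le r,\ |h-h'|\le\eta}|M_n(h)-M_n(h')|\1_{\Omega'}\le C_K\,\eta\sqrt{\log(2r/\eta)} .
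\end{equation}
Taking $\eta=r=2^k$ and summing Markov's inequality over $k\ge0$ proves \eqref{eq:peel}.

By \eqref{eq:C1}, $\max_i\Gamma_i=o_P(1)$. So, uniformly on compact sets,
\[
2\sum\log(1+W_i)=2M_n-H_n^2-\sum W_i^2+o_P(1).
\]
For fixed $h$, \eqref{eq:C2} and Lenglart's inequality give $2M_n(h)=h^\top S_n+o_P(1)$. By \eqref{eq:C1} and \eqref{eq:C2}, both $H_n^2(h)$ and $\sum W_i(h)^2$ equal $\frac14h^\top J_nh+o_P(1)$. On compact sets, the last two sums are Lipschitz with tight constants, and $M_n$ is stochastically equicontinuous by \eqref{eq:dudley}. Hence the expansion is uniform.
\end{proof}

\subsection{Proof of Theorem \ref{T:rec} and Corollary \ref{C:wilks}}

At step $i$ we use the base point $(\theta_0,x_{i-1},\Delta)$, and we write $\ell_i=x_{i-1}+\Delta$. The coordinates \eqref{eq:chart} satisfy
\begin{equation}\label{eq:jac}
\begin{gathered}
z_2=\lambda-\lambda_0+\Big(\frac1\alpha-\frac1{\alpha_0}\Big)\log\ell,\qquad
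\partial_az_1=\frac{\Delta^{\rho/2}}{\delta_0\ell^{1/\alpha_0}}\int_0^1e^{-b\Delta r}dr,\\
\partial_bz_1=-\frac{\Delta^{\rho/2}}{\delta_0\ell^{1/\alpha_0}}\Big(xe^{-b\Delta}+a\Delta\int_0^1re^{-b\Delta r}dr\Big).
\end{gathered}
\end{equation}

\medskip\noindent
\underline{Step 1. Local expansion.} We set
\begin{gather*}
\cH_n=\{h:|u_nh|_\infty\le n^{-1/2}\log n\},\qquad\cX_{i,n}=\cX_n=\{x:\ell^{-2/\alpha_0}+\ell^\rho\le n^\rho\log n\},\\
w_i^2=n^{-1}\big(\ell_i^{-2/\alpha_0}+\ell_i^\rho/N_n+1+\log^2\ell_i\big).
\end{gather*}
Under (F), $\ell_i$ is bounded below, and under (H) it has bounded negative moments. So Proposition \ref{P:path}(i) and (iii) give
\begin{equation}\label{eq:w}
\PP(x_{i-1}\in\cX_n\text{ for all }i\le n)\to1,\qquad\sum_iw_i^2=O_P(1),\qquad\pi_n(1/\ell)=O_P(1).
\end{equation}
Recall that $\rho<1$ and $\Delta\ge1/n$. Uniformly for $x_{i-1}\in\cX_n$ and $h\in\cH_n$, we then have $w_i\to0$, $\theta_n(h)\to\theta_0$ and, by \eqref{eq:jac}, $z-z_*\to0$.

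For $j\ne4$, the gradient $\nabla_hz_j$ is bounded by $Cw_i$ and varies by $o(w_i)$ on $\cH_n$. For $j=4$, it is constant with squared norm $1/(n\Delta^\rho)$, which is at most $Cw_i^2$ under (F). We can take
\[
\Gamma_i^2=C\,\1_{x_{i-1}\in\cX_n}\,\frac{w_i^2\sum_{j\ne4}G_j+G_4/(n\Delta^\rho)}{q_*}(Y_i),\qquad Y_i=\frac{x_i-m_*}{s_*}.
\]
Under (H), the term with $G_4$ is negligible. Indeed, by Theorem \ref{T:reg}(i), its total contribution to $\sum\E_{i-1}\Gamma_i^2$ is at most $C\Delta^{1-\rho}\pi_n(1/\ell)=o_P(1)$. For the other terms, we use \eqref{eq:w} and Theorem \ref{T:reg}(i) and (ii). This proves \eqref{eq:C1}. Integrating $\nabla W_i-\nabla W_i(0)$ along $[0,h]$, we obtain in the same way
\[
\sup_{h\in\cH_n\setminus\{0\}}|h|^{-2}\sum_i\E_{i-1}\big(W_i(h)-\tfrac12h^\top\zeta_i\big)^2=o_P(1).
\]
Lemma \ref{L:local} now yields \eqref{eq:lamn}. Since $\log(1+w)\le w$, it also yields, uniformly on $\cH_n$,
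\begin{equation}\label{eq:locbound}
\Lambda_n(\theta_n(h))\le O_P(1)(1+|h|^{3/2})-\tfrac14h^\top J_nh+o_P(1)|h|^2 .
\end{equation}

\medskip\noindent
\underline{Step 2. The information.} We have $J_n=nu_n\pi_n(I_\Delta)u_n$. By \eqref{eq:jac} and Theorem \ref{T:reg}(i), $(I_\Delta)_{22}\le C\ell^\rho$, and the other diagonal entries are bounded by $C(\ell^{-2}+1+\log^2\ell)$. By Theorem \ref{T:reg}(iii), $I_\Delta$ is continuous under (F), and $I_\Delta\to I_0$ locally uniformly on $(0,\infty)$ under (H). Proposition \ref{P:path}(i) gives uniform integrability of the bounds on the other diagonal entries, and also of $\ell^\rho$ if $N_n=1$. With Proposition \ref{P:path}(ii), this shows that $J_n\to J$ in probability if $N_n=1$. In the other cases it gives the convergence of the entries outside the second row and column.

Suppose that $N_n\to\infty$, so that $b_0=0$. The parameter $b$ only enters $z_1$. By Theorem \ref{T:reg}(iii), $(I_\Delta)_{22}(x)\sim\delta_0^{-2}\E(f_1^2)x^\rho$ as $x\to\infty$, uniformly in $\Delta$. Hence
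\begin{equation}\label{eq:J22}
(J_n)_{22}=\delta_0^{-2}\E(f_1^2)\,\pi_n(x^\rho)/N_n+o_P(1).
\end{equation}
For $j\ne2$, we apply the Cauchy-Schwarz inequality to $(J_n)_{2j}$ separately on $\{x\le K\}$ and on $\{x>K\}$. The first part vanishes as $n\to\infty$ because $N_n\to\infty$. The second part is small for large $K$, by uniform integrability of $(I_\Delta)_{jj}$. So $J_n$ converges in law to $J$.

Fix a compact interval $\cK\subset(0,\infty)$ whose endpoints are not atoms of $\pi$, and which contains two points of the support of $\pi$ in its interior. We show that $\int_\cK I\,d\pi$ is positive definite, which implies the same for $J$. A null direction of this matrix is a null direction of $I(x)$ for two distinct values of $x$.

Under (H), the variables $f_1,f_2,f_3$ are linearly independent, because the derivatives of the stable characteristic exponent in location, scale and index are linearly independent. The formula for $I_0$ then forces the direction to be zero.

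Under (F), denote the derivative in the null direction by a dot. The derivative of \eqref{eq:laplace} vanishes for two values of $x$, so the derivatives of $v_\Delta(u)$ and of $a\int_0^\Delta v_r(u)\,dr$ vanish for all $u>0$. Now
\[
\dot v_\Delta(u)=-\int_0^\Delta\exp\Big(-\int_r^\Delta\psi'(v_{r'})\,dr'\Big)\,\dot\psi(v_r)\,dr ,
\]
and $\dot\psi$ is a linear combination of $u$, $u^{\alpha_0}\log u$, $u^{\alpha_0}$ and $u^2$. If $\dot\psi\not\equiv0$, it has a strict constant sign near zero, and $\dot v_\Delta(u)\ne0$ for small $u$. So $\dot\psi\equiv0$, which gives $\dot b=\dot\delta=\dot\alpha=\dot\sigma=0$, and then $\dot a=0$.

The same argument proves identifiability under (F). If $H(x,\theta)=0$ for two values of $x$, then $v_\Delta$ is the same under $\theta$ and $\theta_0$. Two different functions $\psi$ are strictly ordered near zero, and the comparison principle would give different values of $v_\Delta(u)$ for small $u$. So $\psi$ is the same, and $\theta=\theta_0$ follows.

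\medskip\noindent
\underline{Step 3. Localization.} Lemma \ref{L:global} with $M=n^2$ and $\eta=1/n$ shows that, with probability tending to one,
\begin{equation}\label{eq:rough}
\Lambda_n(\theta)\le-H_n^2(\theta)+C\log n\qquad\text{for all }\theta\in\Theta .
\end{equation}
We claim that
\begin{equation}\label{eq:sep}
\sup_{\theta\in\Theta\setminus\{\theta_0\}}\frac{\min(1,|\vartheta-\vartheta_0|^2)}{\pi_n(H^2(\cdot,\theta)\1_\cK)}=O_P(1).
\end{equation}
By passing to subsequences, we may assume that $\pi_n\to\pi$ almost surely and argue pathwise. Suppose that the ratio tends to infinity along some convergent sequence $\theta_n$. Then $\pi_n(H^2(\cdot,\theta_n)\1_\cK)\to0$.

We first show that $\vartheta_n-\vartheta_0\to0$. Under (F), $H$ is jointly continuous, and we use identifiability. Under (H), the first two coordinates of $\vartheta_n-\vartheta_0$ tend to zero because $\Theta$ is bounded. Moreover there are points $y_n\in\cK$ with $H(y_n,\theta_n)\to0$. By Theorem \ref{T:reg}(iii), the two transition laws from $y_n$, each with its own centering and scale, converge to stable laws. The convergence of types theorem gives $\alpha_n\to\alpha_0$ and $z_2\to0$, hence $\lambda_n-\lambda_0\to0$.

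Next we have, uniformly for $x\in\cK$,
\[
4H^2(x,\theta_n)=(\vartheta_n-\vartheta_0)^\top I(x)(\vartheta_n-\vartheta_0)+o(|\vartheta_n-\vartheta_0|^2).
\]
Under (F), this follows from Theorem \ref{T:reg}(ii). Under (H), we first reset the coordinate $z_4$ to $a_0$. By Theorem \ref{T:reg}(i), this changes $\sqrt q$ in $L^2$ by at most $C\sqrt\Delta\,|a_n-a_0|=o(|\vartheta_n-\vartheta_0|)$. We then use \eqref{eq:jac} and Theorem \ref{T:reg}(ii) and (iii). Since $\int_\cK I\,d\pi$ is positive definite, we reach a contradiction, and \eqref{eq:sep} is proved.

By \eqref{eq:rough} and \eqref{eq:sep}, the points where $\Lambda_n\ge0$ satisfy $|\vartheta-\vartheta_0|^2=O_P(n^{-1}\log n)$. With probability tending to one, they all correspond to points of $\cH_n$. Then \eqref{eq:locbound} and Step 2 give
\begin{equation}\label{eq:tight}
\sup\{|u_n^{-1}(\vartheta-\vartheta_0)|:\theta\in\Theta,\ \Lambda_n(\theta)\ge0\}=O_P(1).
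\end{equation}

\medskip\noindent
\underline{Step 4. Limit of the score.} If $J$ is deterministic, the convergence of $S_n$ follows from \eqref{eq:C1} and the martingale central limit theorem. It remains to treat the case $b_0=0$, $\alpha_0>\sqrt2$. The pair $(S_n,J_n)$ is tight, and we let $(S_\infty,J)$ be one of its limit points in law.

Fix $h$ with $h_2>0$, and let $\PP_n$ be the law of the observations under $\theta_n(h)$. We have $0<b_n\le CT^{-(\rho+\alpha_0-1)/2}$ and $\rho>\alpha_0-1$, so Proposition \ref{P:path}(iii) applies to $\theta_n(h)$. Hence \eqref{eq:w} holds under $\PP_n$. The conditional expectations in \eqref{eq:C1} are functions of the $x_{i-1}$ which we bounded using only \eqref{eq:w}. So \eqref{eq:C1} also holds in $\PP_n$-probability.

Put $W_i'=(1+W_i(h))^{-1}-1$, and let $\E'_{i-1}$ be the conditional expectation under $\PP_n$. Then
\[
-2\E'_{i-1}W_i'=\E'_{i-1}W_i'^2=\E_{i-1}W_i^2,\qquad\E'_{i-1}\1_{W_i'<-1/2}\le4\,\E_{i-1}W_i^2\1_{W_i>1}.
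\]
Thus, under $\PP_n$, the sums $\sum W_i'$ and $\sum W_i'^2$ are tight, and $\min_iW_i'\ge-1/2$ with probability tending to one. It follows that $-\Lambda_n(\theta_n(h))$ is tight under $\PP_n$. So $\PP_n$ is contiguous with respect to the law under $\theta_0$.

By contiguity, \eqref{eq:J22} and the convergence of the other entries of $J_n$ hold under $\PP_n$. By Proposition \ref{P:path}(iii), $J_n$ therefore has the same limit law under $\PP_n$ as under $\theta_0$. Le Cam's third lemma and \eqref{eq:lamn} give, for every bounded continuous $f$,
\[
\E\big(e^{h^\top S_\infty-h^\top Jh/2}f(J)\big)=\E f(J).
\]
So $\E(e^{h^\top S_\infty}\mid J)=e^{h^\top Jh/2}$ for all $h$ in an open half-space. A Laplace transform on an open set determines the law, so $S_\infty$ is $\mathcal N(0,J)$ given $J$. This completes the proof of (i).

\medskip\noindent
\underline{Step 5. Conclusion.} Since $\Lambda_n(\hat\theta_n)\ge0$, \eqref{eq:tight} and the uniform expansion \eqref{eq:lamn} give \eqref{eq:mle}. The same argument applies to the maximizer on $\{b=b_0\}$. The two statistics of Corollary \ref{C:wilks} are therefore equal, up to $o_P(1)$, to $S_n^\top J_n^{-1}S_n$ and to $(J_n^{-1}S_n)_2^2/(J_n^{-1})_{22}$. Given $J$, their limits have the announced laws. \qed

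\subsection{Proof of Theorem \ref{T:super}}

By Proposition \ref{P:path}(iv), the event $\Omega_K=\{K^{-1}\le x_ie^{-\kappa i}\le K\text{ for all }i\ge0\}$ has probability close to one for $K$ large. We argue on $\Omega_K$, and the constants may depend on $K$. We keep the base points $(\theta_0,x_{i-1},\Delta)$ and the notation $Y_i$, and we write $z^i$ for the coordinates of $\theta$ at step $i$. We set
\[
h=\big(\sqrt n\log(\delta/\delta_0),\ n^{3/2}(\alpha-\alpha_0)\big),\qquad\bar b=e^{\nu n}(b-b_0).
\]
By \eqref{eq:jac}, for all $\theta\in\Theta$,
\begin{equation}\label{eq:z1}
c|\bar b|e^{-\nu(n-i)}-C\le|z^i_1|\le C|\bar b|e^{-\nu(n-i)}+Ce^{-ci}.
\end{equation}

\medskip\noindent
\underline{Step 1. First localization.} At step $i$, let $\mathcal R_i$ be the largest of the three numbers $s_\theta/s_*$, $s_*/s_\theta$ and $|m_\theta-m_*|/\max(s_\theta,s_*)$. We have
\[
1-\tfrac12H^2(x_{i-1},\theta)\le C\mathcal R_i^{-c}.
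\]
Indeed, the affinity of two laws $P$ and $Q$ is at most $\sqrt{P(I)}+\sqrt{Q(I^c)}$ for any set $I$, and we apply the last two bounds of Proposition \ref{P:dens}. If the maximum is a ratio of scales, $I$ is the interval centred at the mean of the narrower law, with length $\sqrt{s_\theta s_*}$. Otherwise $I$ is a half-line ending halfway between the two means.

Since $\mathcal R_i\le e^{Cn}$, we can apply Lemma \ref{L:global} with $M=1/\eta=e^{C'n}$ and $C'$ large. With probability tending to one, $\Lambda_n(\theta)\ge0$ then implies $\sum_i\log\mathcal R_i\le Cn$. As $\log\mathcal R_i\ge|z_2^i|\ge ci|\alpha-\alpha_0|-C$, we get $|\alpha-\alpha_0|\le C/n$. Then $s_\theta\asymp s_*$ at every step, so $\mathcal R_i\ge c(1+|z^i_1|)$, and \eqref{eq:z1} gives $\log|\bar b|\le C\sqrt n$.

From now on we restrict $\theta$ by these two bounds. Then $|h|\le C\sqrt n$, and we choose $\eta_1$ in Theorem \ref{T:reg} larger than the resulting bound on $|z_2^i|$.

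\medskip\noindent
\underline{Step 2. The submodel.} Let $\theta_n(h)=(a_0,b_0,\delta,\alpha,\sigma_0)$ for $|h|_\infty\le C\sqrt n$. For this parameter, only $z_2$ and $z_3$ differ from their values at $\theta_0$, and
\[
z_2^i=n^{-1/2}\Big(h_1-\frac{\kappa}{\alpha_0^2}\,\frac in\,h_2\Big)+O(n^{-3/2}|h|),\qquad z^i_3=n^{-3/2}h_2 .
\]
We apply Lemma \ref{L:local}, with the sets $\cX_{i,n}$ that define $\Omega_K$ and with $\Gamma_i^2=Cn^{-1}(G_2+G_3)(Y_i)/q_*(Y_i)$. Its assumptions follow from Theorem \ref{T:reg}(i) and (ii). By Theorem \ref{T:reg}(iii),
\[
J_n\to\E(f_2^2)\int_0^1\begin{pmatrix}1&-\kappa r/\alpha_0^2\\-\kappa r/\alpha_0^2&\kappa^2r^2/\alpha_0^4\end{pmatrix}dr=\Sigma^{-1}.
\]
As $K$ is arbitrary, the martingale central limit theorem shows that the score $S_n$ converges in law to $\mathcal N(0,\Sigma^{-1})$. Uniformly on compact sets,
\begin{equation}\label{eq:sublan}
\Lambda_n(\theta_n(h))=h^\top S_n-\tfrac12h^\top\Sigma^{-1}h+o_P(1).
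\end{equation}
For large $i$, we also have $H(x_{i-1},\theta_n(h))\ge c|z^i_2|-C|z^i_3|$. Here the effect of $z_3$ is bounded by Theorem \ref{T:reg}(i). The lower bound in $z_2$ follows from Theorem \ref{T:reg}(ii) and (iii) for small $z_2$, and from the uniform convergence in (iii) for the other values. So $H_n^2(h)\ge c|h|^2$ for large $n$, and \eqref{eq:peel} becomes
\begin{equation}\label{eq:subbound}
2\sum_iW_i(h)\le O_P(1)(1+|h|^{3/2})-c|h|^2 .
\end{equation}

\medskip\noindent
\underline{Step 3. Tightness.} Let $k=k(\theta)\ge1$ be the smallest integer such that $C|\bar b|e^{-\nu k}\le\eta_0/2$, with $C$ taken from \eqref{eq:z1}. We have $k\le C\sqrt n$. For a fixed large $i_0$, we have $z^i\in\cZ$ whenever $i_0<i\le n-k$. We put
\[
\bar\Gamma_i^2=\frac{G_1+G_2+G_3+G_4/\tau+G_5\,\ell_i^{2/\alpha_0-1}}{q_*}(Y_i),\qquad\bar W_i=\sqrt{p_\theta/p_{\theta_0}}(x_{i-1},x_i)-1 .
\]
By Theorem \ref{T:reg}(i), $\E\bar\Gamma_i^2\le C$ and $|W_i(h)|\le C\bar\Gamma_i$. The parameters $\theta$ and $\theta_n(h)$ differ only in the coordinates $z_1,z_4,z_5$. Therefore
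\begin{equation}\label{eq:mid}
|\bar W_i-W_i(h)|\le C\big(|\bar b|e^{-\nu(n-i)}+e^{-ci}\big)\bar\Gamma_i\qquad(i_0<i\le n-k).
\end{equation}
The first $i_0$ terms of $\Lambda_n$ are $O_P(1)$ uniformly on $\Theta$, by continuity and positivity. For the last $k$ terms we use \eqref{eq:upper}. On $\Omega_K$ we have $s_\theta+|x_i-m_\theta|\le Cx_i$, so
\[
s_*\,p_\theta(x_{i-1},x_i)\le\frac C{1+|Y_i-z_1^i|}\le C\,\frac{1+|Y_i|}{1+|z^i_1|}.
\]
By \eqref{eq:z1} and the minimality of $k$, we have $\sum_{i>n-k}\log(1+|z_1^i|)\ge ck^2-Ck$. Using $\log(1+w)\le w$ for the middle terms, we arrive at
\[
\Lambda_n(\theta)\le O_P(1)+2\sum_{i=1}^nW_i(h)+C\,\mathcal U_k-ck^2,
\]
where
\[
\mathcal U_k=\sum_{i=1}^n\big(\min(1,e^{-\nu(n-k-i)})+e^{-ci}\big)\bar\Gamma_i+\sum_{i>n-k}\Big(1+\log^+\frac{1+|Y_i|}{q_*(Y_i)}\Big).
\]
Proposition \ref{P:dens} gives $\E\log(1+|Y_i|)\le C$, and Jensen's inequality gives $\E\log^+\big((1+|Y_i|)^{-2}/q_*(Y_i)\big)\le\log3$. So $\E\,\mathcal U_k\le Ck$. Since $\mathcal U_k$ increases with $k$, Markov's inequality along dyadic values shows that $\sup_kk^{-3/2}\mathcal U_k=O_P(1)$. With \eqref{eq:subbound}, we obtain uniformly in $\theta$
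\[
\Lambda_n(\theta)\le O_P(1)\big(k^{3/2}+|h|^{3/2}\big)-ck^2-c|h|^2 .
\]
Hence $k$ and $h$, and therefore $\bar b$, are tight at $\theta=\hat\theta_n$.

\medskip\noindent
\underline{Step 4. Separation of the parameters.} Let $(h,\bar b)$ range over a compact set and $(a,\sigma)$ over all the allowed values. Put $\theta^\circ=(a,b,\delta_0,\alpha_0,\sigma)$. We show that, uniformly,
\begin{equation}\label{eq:split}
\Lambda_n(\theta)=\Lambda_n(\theta^\circ)+\Lambda_n(\theta_n(h))+o_P(1),\qquad\Lambda_n(\theta^\circ)=O_P(1).
\end{equation}
We fix a large integer $k_0$ and split the sums into three ranges.

For $i\le k_0$, the $i$-th term of $\Lambda_n(\theta)$ is $O_P(1)$, and it changes by $o_P(1)$ when $h$ is replaced by $0$. This follows from the uniform continuity of $\theta\mapsto\log p_\theta(x_{i-1},x_i)$.

For $i>n-k_0$, the variables $Y_i$ are tight, $z_1^i$ is bounded and does not depend on $h$, and $s_\theta/s_*\to1$. We apply Theorem \ref{T:reg}(iii) with base point $\theta$. The $i$-th term equals $\log(\tilde q(Y_i-z_1^i)/\tilde q(Y_i))+o_P(1)$, where $\tilde q$ is a fixed stable density, continuous and positive on $\R$. So this term has the same two properties. In both ranges, the terms of $\Lambda_n(\theta_n(h))$ are $o_P(1)$.

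For $k_0<i\le n-k_0$, the bounds \eqref{eq:mid} have a sum with expectation $O(e^{-ck_0})$, and $\max_i|W_i(h)|=o_P(1)$. With probability close to one, all the $\bar W_i$ and $W_i(h)$ thus lie in $[-1/2,1/2]$, where $\log(1+w)$ is Lipschitz. So this range contributes $O_P(e^{-ck_0})$ both to $\Lambda_n(\theta)-\Lambda_n(\theta_n(h))$ and to $\Lambda_n(\theta^\circ)$. Letting $n\to\infty$ and then $k_0\to\infty$ proves \eqref{eq:split}.

The estimator $\hat\theta_n$ maximizes $\Lambda_n$ in $h$ when its other coordinates are kept fixed. By Step 3, \eqref{eq:sublan} and \eqref{eq:split}, its coordinate $h$ equals $\Sigma S_n+o_P(1)$. This proves (i).

For $\theta_n$ as in (ii), \eqref{eq:split} shows that $\Lambda_n(\theta_n)$ is tight under $\theta_0$. This is the announced contiguity. An estimator of $a$ or $\sigma$ that converges under a parameter $(a,b_0,\delta_0,\alpha_0,\sigma)$ thus has the same limit under $\theta_0$, so it cannot be consistent at both points if they differ in that coordinate. Likewise, taking $\bar b=1$, an estimator of $b$ cannot have an error $o_P(e^{-\nu n})$ under both $\theta_n$ and $\theta_0$. \qed

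\end{document}
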